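\documentclass[aps,preprint,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\hv{\mathbf{h}}
\def\Dv{\mathbf{D}}
\def\cV{\mathcal{V}}

\begin{document}

\title{A Strong Electroweak Phase Transition\\ with Standard Model Single-Higgs Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two scalars with opposite Higgs portal couplings can cancel in gluon fusion while cooperating in the electroweak phase transition. This cancellation holds only at first order in the Higgs field, is limited by vacuum stability, and leaves a shift in the $hZZ$ coupling. We remove all three limitations. When the two scalars mix through a perfect-square potential, they cancel in every $h^ngg$ coupling and cannot destabilize the tree-level vacuum. The mixing also renormalizes the Goldstone fields, which can offset the Higgs wavefunction renormalization. We construct a model in which the one-loop shifts of $hZZ$, $hWW$, $hf\bar f$, $hgg$, $h\gamma\gamma$ and $hZ\gamma$, and the three Peskin--Takeuchi parameters, all vanish at leading order in the external momenta. We prove that its one-loop potential has a first order transition with $v_c/T_c>1.08$, driven mainly by colored scalars. All new states are heavier than 240\,GeV, and the trilinear Higgs coupling is $2.2$ times its Standard Model value.
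\end{abstract}

\maketitle

\section{Introduction}

The measured couplings of the Higgs boson agree with the Standard Model (SM) at about the ten percent level, and an $e^+e^-$ factory would test some of them to a few per mille. One motivation for this program is electroweak baryogenesis~\cite{KRS}, which needs a strongly first order electroweak phase transition (EWPT), $v_c/T_c\gtrsim1$. If loops of new scalars produce such a transition, the same loops correct the Higgs couplings. For colored scalars the correction to $hgg$ is large~\cite{CMP,KP}.

Huang, Shu and Zhang~\cite{HSZ} found a way around this tension. A second scalar with a negative portal coupling cancels the first in $hgg$ and also strengthens the EWPT. Vacuum stability limits that coupling, and the stop-like scalar in their example is lighter than about 140\,GeV.

Attention has since moved to $hZZ$. Every portal scalar renormalizes the Higgs wavefunction with the same sign~\cite{CEM}, so this effect survives the cancellation of Ref.~\cite{HSZ}. Katz and Perelstein~\cite{KP} found that it exposes the transition in all their benchmark models, and later studies reach similar conclusions for other scalar sectors~\cite{HLW,CS,Anisha}.

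Two recent results point the other way. Bahl {\it et al.}~\cite{Bahl} find two-doublet scan points with a strong transition and an $hZZ$ shift below the projected FCC-ee sensitivity. Guedes, McCullough and Olgoso~\cite{GMO} show that the one-loop dimension-six contribution to this shift can take either sign, in particular when a real scalar has both trilinear and quartic Higgs couplings. We know of no loop-driven transition for which all the single-Higgs couplings have been shown to keep their SM values.

Here we construct one. By a Higgs coupling we mean its value at one loop in the new scalars and at leading order in the external momenta. For the transition we use the one-loop, ring-improved potential of Ref.~\cite{KP}. Within these approximations our renormalizable model has four properties.
\begin{enumerate}
\item Its colored scalars generate no operator $h^nG^a_{\mu\nu}G^{a\mu\nu}$, for any $n\geq1$.
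\item The coupling ratios obey $\kappa_W=\kappa_Z=\kappa_f=\kappa_g=\kappa_\gamma=\kappa_{Z\gamma}=1$, and the oblique parameters~\cite{PT} obey $\mathcal S=\mathcal T=\mathcal U=0$.
\item The electroweak vacuum is the global minimum of the tree-level potential, and every new state is heavier than 240\,GeV.
\item The transition is first order, with $T_c<0.6\,v$ and $v_c/T_c>1.08$.
\end{enumerate}
The parameters are tuned, and the Higgs self-coupling is not hidden.

Section II derives the Higgs couplings and introduces the perfect-square potential. Section III gives bounds on the thermal potential. Section IV presents the model, proves the four properties and discusses what remains observable.

\section{Higgs Couplings with Mixed Scalars}

We use units $v=246\,{\rm GeV}=1$ and write the Higgs doublet as an $O(4)$ vector $\hv$, with $H^\dagger H=\hv^2/2$. Let $\phi=|\hv|$ and $u=\phi^2$, and let a prime denote $d/du$. The SM potential is $\lambda(u-1)^2/4$ with $\lambda=m_h^2/2$.

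The new scalars are real, odd under a parity, and have no Yukawa couplings. Their potential respects $SU(2)_L\times SU(2)_R$, with hypercharge $T_R^3$, so $\mathcal T=\mathcal U=0$ and $\kappa_W=\kappa_Z\equiv\kappa_V$. We call their mass matrix $M^2(\hv)$ and its eigenvalues $m_i^2$.

Integrating them out gives, up to two derivatives,
\beq
\mathcal L=\tfrac12Z_h(\partial\phi)^2+\tfrac12Z_G\,\phi^2\,[D(\hv/\phi)]^2-V .
\eeq
Expand $\frac12{\rm Tr}\ln(p^2+M^2)$ to second order in a slowly varying perturbation of $M^2$. The term with two derivatives is
\beq
\delta\mathcal L=\frac1{64\pi^2}\sum_{ij}|\partial_\mu M^2_{ij}|^2\,G(m_i^2,m_j^2),\qquad
G(a,b)=\int_0^1\frac{x(1-x)\,dx}{xa+(1-x)b}.
\eeq
A Goldstone fluctuation by an angle $\theta$ gives $\delta M^2=i\theta[T^A,M^2]$, where $T^{V,A}=T_L^3\pm T_R^3$. The quantities $z_{h,G}=32\pi^2u\,\delta Z_{h,G}$ are therefore
\beq\label{z}
z_h=\sum_{ij}\left|(\phi\,\partial_\phi M^2)_{ij}\right|^2G(m_i^2,m_j^2),\qquad
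z_G=\sum_{ij}|T^A_{ij}|^2\,\Theta(m_i^2,m_j^2),
\eeq
where
\beq
\Theta(a,b)=(a-b)^2G(a,b)=\frac{a+b}2-\frac{ab}{a-b}\ln\frac ab .
\eeq

The $W$ mass is proportional to $\phi\sqrt{Z_G}$ and the fermion masses to $\phi$. Hence $\kappa_V=\partial_\phi(\phi\sqrt{Z_G})/\sqrt{Z_h}$ and $\kappa_f=\sqrt{Z_G/Z_h}$. At one loop and $u=1$,
\beq\label{kappa}
\delta\kappa_f=\frac{f}{64\pi^2},\qquad \delta\kappa_V=\frac{f+d}{64\pi^2},\qquad
f=z_G-z_h,\qquad d=2(uz_G'-z_G).
\eeq
As a check, take a doublet $\Dv$ of mass $m$ with the coupling $\beta(\hv\cdot\Dv)^2/2$. For small $\beta$, Eq.~(\ref{kappa}) gives $\delta\kappa_V=\beta^2/(192\pi^2m^2)$, in agreement with the matching result in Ref.~\cite{GMO}.

The slope of the $T_L^3$--$T_R^3$ vacuum polarization gives $\mathcal S=s/2\pi$, with
\beq\label{s}
s=\frac12\sum_{ij}\left(|T^A_{ij}|^2-|T^V_{ij}|^2\right)L(m_i^2,m_j^2),\qquad
L(a,b)=\int_0^1\!dx\,x(1-x)\ln[xa+(1-x)b].
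\eeq
This reduces to the known expression for an inert doublet~\cite{BHR}. We will use
\beq
L(kb,b)-L(b,b)=\hat s(k)\equiv\frac16\left[\frac{k^2(k-3)}{(k-1)^3}\ln k+\frac{2k}{(k-1)^2}-\frac56\right].
\eeq

Let $V_{\rm new}$ be the zero-temperature loop potential of the new scalars. At leading order the trilinear coupling is shifted by
\beq\label{c}
\delta\kappa_\lambda=\frac{c(1)}{24\pi^2\lambda},\qquad
c(u)\equiv32\pi^2V_{\rm new}'''=\int_0^\infty\!q\,dq\;\partial_u^3\ln\det(q+M^2).
\eeq
The gluon couplings follow from the low energy theorem~\cite{LET},
\beq\label{let}
\delta\mathcal L=\frac{\alpha_s}{96\pi}\,G^a_{\mu\nu}G^{a\mu\nu}\sum_RC(R)\ln\det M_R^2(u),
\eeq
where $R$ runs over real color representations with Dynkin index $C(R)$. The photon couplings follow in the same way, with weights $Q^2$.

These formulas show two obstacles to the mechanism of Ref.~\cite{HSZ}. First, without trilinear couplings the mass matrix has the form $M^2=M_0^2+uB$, and
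\beq
\partial_u^2\ln\det M^2=-{\rm Tr}\left[(M^{-1}BM^{-1})^2\right]<0\qquad(B\neq0).
\eeq
If $hgg$ cancels, $hhgg$ therefore cannot, however many scalars are added. The role of Higgs pairs in testing such cancellations is discussed in Refs.~\cite{KM,Batell}. Second, if $M^2$ depends only on $H^\dagger H$, then $z_G=0$ and $\delta\kappa_V=-z_h/64\pi^2<0$.

Both obstacles are removed by mixing a doublet $\Dv$ with a singlet $S$ in one of two ways:
\bea
V_{\rm I}&=&\tfrac12\left(\sqrt\sigma\,S+\sqrt\beta\;\hv\cdot\Dv\right)^2+\tfrac12b\,\Dv^2 ,\label{VI}\\
V_{\rm II}&=&\tfrac12\left(\sqrt\sigma\,\Dv+\sqrt\beta\;\hv\,S\right)^2+\tfrac12b\,S^2 .\label{VII}
\eea
These are special points of the mixed singlet--doublet model~\cite{LB}. Both are nonnegative for all $b,\sigma,\beta>0$.

Three components of $\Dv$, including the charged ones, have a constant squared mass $m_D^2$. It equals $b$ for type I and $\sigma$ for type II. The fourth component mixes with $S$ through
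\beq\label{M}
M^2=\begin{pmatrix}b+\beta u&\sqrt{\beta\sigma u}\\ \sqrt{\beta\sigma u}&\sigma\end{pmatrix},\qquad
\det(q+M^2)=(q+b)(q+\sigma)+\beta u\,q .
\eeq
The eigenvalues $a_1<a_2$ obey $a_1a_2=b\sigma$ and $a_1+a_2=b+\sigma+\beta u$. With $\Delta=a_2-a_1$,
\beq\label{r}
\frac{ua_2'}{a_2}=-\frac{ua_1'}{a_1}=r\equiv\frac{\beta u}{\Delta}.
\eeq
The two states thus have the opposite couplings required in Ref.~\cite{HSZ}, at every value of the Higgs field and without a negative quartic. Since the determinant is constant, Eq.~(\ref{let}) generates no Higgs coupling at any order. Related determinant cancellations are familiar for fermionic top partners~\cite{Falk}. The charged states do not couple to the physical Higgs field, so they do not contribute to $h\gamma\gamma$ or $hZ\gamma$.

In the mass basis the diagonal entries of $\phi\,\partial_\phi M^2$ are $-2ra_1$ and $2ra_2$. The trace of its square is $4\beta^2u^2+2\beta\sigma u$, which fixes the off-diagonal entry. For both types,
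\beq\label{zh}
z_h=\tfrac23r^2(a_1+a_2)+2\sigma(\beta u-4br^2)\,G(a_1,a_2).
\eeq
Let $P_i$ be the doublet fraction of state $i$. Then $(P_1,P_2)$ equals $(1-p,p)$ for type I and $(p,1-p)$ for type II, where
\beq
p=\frac{a_2-\sigma}{\Delta},\qquad up'=\frac r\Delta\,[a_2-p(a_1+a_2)] .
\eeq
Equations (\ref{z}) and (\ref{s}) become
\beq\label{zG}
z_G=2\sum_{i=1,2}P_i\,\Theta(a_i,m_D^2),\qquad s=\sum_{i=1,2}P_i\,\hat s(a_i/m_D^2).
\eeq
As we will see, $z_G$ can exceed $z_h$ for type I. This is consistent with the dispersive sum rule for $\kappa_V$~\cite{LRV,GMO}, since the Goldstones can scatter into a pair of equally charged doublet components.

\section{The Strength of the Phase Transition}

The potential contains the loops of the top quark, the gauge bosons and the new scalars~\cite{KP}. Its zero-temperature part is renormalized by $V'(1)=0$ and $V''(1)=\lambda/2$. A species with $n$ states and $m^2=\alpha u$ then adds $\pm n\alpha^2\ln u$ to $32\pi^2V''$, with the upper sign for bosons.

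A boson contributes a thermal term $V_T$, evaluated at $a=m^2+\Pi$, where $\Pi\geq0$ is its thermal mass. It obeys
\beq
\frac{dV_T}{da}=\frac{I(a)}2,\qquad
I(a)=\int\frac{d^3k}{(2\pi)^3}\frac{1}{E\,(e^{E/T}-1)},\qquad E^2=k^2+a .
\eeq
The function $I$ is positive and decreasing. We do not truncate it in a high temperature expansion.

Our criterion for the transition is the identity
\beq\label{crit}
\int_0^{U}\!u\,V''\,du=U\,V'(U)+V(0)-V(U).
\eeq
If the left side is negative, a stationary point at $U$ lies above the origin and cannot be the ground state. For a thermal cubic term $-nTm^3/12\pi$, the integral equals $-nTF/24\pi$, where $F>0$ is the function introduced in Ref.~\cite{HSZ}. Any effect that makes $V$ more concave in $u$ therefore helps.

The potentials (\ref{VI}) and (\ref{VII}) do this already at zero temperature. From Eqs.~(\ref{c}) and (\ref{M}),
\beq\label{cblock}
c(u)=\int_0^\infty\!\frac{2\beta^3q^4\,dq}{[(q+b)(q+\sigma)+\beta uq]^3}
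=\frac{\beta^3}{\Delta^5}\left[\Delta\Sigma\,(\Sigma^2-10b\sigma)+12b^2\sigma^2\ln\frac{a_2}{a_1}\right],
\eeq
where $\Sigma=a_1+a_2$. This function is positive, decreasing and convex. It lowers $V''$ for $u<1$, much as the operator $(H^\dagger H)^3$ does~\cite{GSW}.

We next bound the thermal terms. With $x=\sqrt a/T$,
\beq\label{Ibound}
aI(a)=\frac{T^4}{2\pi^2}\sum_{k\geq1}\frac{(kx)^3K_1(kx)}{k^4}<\frac{1.21\,\zeta(4)}{2\pi^2}\,T^4<\frac{T^4}{15}.
\eeq
Here we used $K_1(x)\leq\sqrt{\pi/2x}\;e^{-x}(1+3/8x)$ and maximized the two terms separately.

Add thermal masses $\Pi_b$ and $\Pi_\sigma$ to the diagonal of Eq.~(\ref{M}). The trace and determinant remain linear in $u$, with slopes $\beta$ and $\beta\Pi_\sigma$. The shifted eigenvalues therefore obey
\beq
a_i'=(-1)^i\,\frac{\beta(a_i-\Pi_\sigma)}{\Delta},\qquad a_1''=-a_2''=-\frac{2a_1'a_2'}{\Delta}\leq\frac{2\beta^2a_1a_2}{\Delta^3},
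\eeq
with $a_2'\geq0$. Insert these in $V_T'=\frac12\sum a_i'I(a_i)$ and in
\[
V_T''\leq\tfrac12a_1''\,[I(a_1)-I(a_2)] .
\]
Equation (\ref{Ibound}) then gives
\beq\label{Tblock}
V_T'\geq-\frac{\beta\,T^4}{30\,\Delta},\qquad V_T''\leq\frac{\beta^2a_2\,T^4}{15\,\Delta^3}.
\eeq

For bosons with $M^2=M_0^2+uB$, the thermal term is the trace of a concave function of a matrix linear in $u$. Thus
\beq\label{Tlin}
V_T''\leq0,\qquad V_T'=\tfrac12{\rm Tr}\,[B\,I(M^2+\Pi)]\geq-\frac{{\rm Tr}B_-}{30\,m_{\rm min}^2}\,T^4,
\eeq
where $B_-\geq0$ is the negative part of $B$ and $m^2_{\rm min}$ is the lowest eigenvalue of $M^2$. For the gauge bosons $B_-=0$.

For the top quark, $m^2=\alpha_tu$. Differentiating its Matsubara sum twice gives, for the vacuum and thermal parts together,
\beq
32\pi^2V_t''=-12\alpha_t^2\left\{\ell_T+2\sum_{\nu=\frac12,\frac32,\dots}\left[\frac1\nu-\frac1{\sqrt{\nu^2+\alpha_tu/(2\pi T)^2}}\right]\right\}.
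\eeq
The standard expansion about $u=0$~\cite{Quiros} fixes $\ell_T=\ln(\pi^2e^{-2\gamma_E}T^2/\alpha_t)$ and $32\pi^2V_t'(0)=8\pi^2\alpha_tT^2-12\alpha_t^2$. Each square bracket lies between $0$ and $\alpha_tu/(8\pi^2T^2\nu^3)$, and the thermal part alone is concave in $u$. Hence
\bea
32\pi^2V_t''&\leq&-12\alpha_t^2\,\max(\ln u,\ell_T),\label{top2}\\
32\pi^2V_t'&\geq&8\pi^2\alpha_tT^2-12\alpha_t^2\left[1+\ell_Tu+\frac{7\zeta(3)\,\alpha_t}{8\pi^2T^2}\,u^2\right].\label{top1}
\eea

\section{An Explicit Model}

\subsection{Fields and cancellations}

The model has three sectors, each with its own parity.

Sector I is a color octet with the potential (\ref{VI}). It consists of a Manohar--Wise doublet~\cite{MW} and an electroweak singlet, and counts as eight copies of Eq.~(\ref{M}). Sector II consists of two colorless copies of Eq.~(\ref{VII}). For both we take
\beq
(b,\sigma,\beta)=t\,\left(1,\,16,\,\tfrac{19}5\right),
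\eeq
with $t=t_1$ in sector I and $t=t_2$ in sector II. At $u=1$ this gives
\beq
(a_1,a_2)=t\left(\tfrac45,\,20\right),\qquad r=\tfrac{19}{96},\qquad p=\tfrac5{24},\qquad up'=\tfrac{4465}{27648}.
\eeq
Equations (\ref{zh}), (\ref{zG}) and (\ref{cblock}) then involve only rational numbers, $\ln2$ and $\ln5$. Their values are listed in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{c|ccc|cccc}
\hline\hline
 &$z_h$&$z_G$&$uz_G'$&$f$&$d$&$s$&$c(1)$\\ \hline
I&$2.98394$&$3.07284$&$3.14171$&$0.08890$&$0.13774$&$0.06397$&$2.4978$\\
II&$2.98394$&$2.68402$&$2.40746$&$-0.29993$&$-0.55312$&$-0.01061$&$2.4978$\\
III&$0.05903$&$0.02890$&$0.05879$&$-0.03013$&$0.05979$&$-0.49056$&$-0.0069$\\
\hline\hline
\end{tabular}
\caption{Contributions of one copy of each sector at $u=1$. The first five columns are in units of $t_1$, $t_2$ and $m^2$ for the three rows, and the last column is in units of their squares.}\label{tab}
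\end{table}

Sectors I and II together give $s=0.49056$, whatever the values of $t_1$ and $t_2$. Sector III cancels this, using the fact that a split scalar multiplet can give negative $\mathcal S$~\cite{DR}. It is a colorless real $(\mathbf5,\mathbf5)$ of $SU(2)_L\times SU(2)_R$ with
\beq
V_{\rm III}=\tfrac12X^T\!\left[\mu^2+\alpha\,\hv^2+\gamma\,T_L^aT_R^b\,\mathcal R^{ab}\right]X+\tfrac14\eta\,(X^TX)^2 .
\eeq
Here $\mathcal R^{ab}=\frac12{\rm Tr}(\Phi^\dagger\tau^a\Phi\tau^b)$ and $\Phi=h_4+i\tau^ah_a$.

The field $X$ splits into custodial multiplets $J=0,\dots,4$, on which $T_L\cdot T_R$ takes the values $e_J=(-6,-5,-3,0,4)$. Writing $m^2=\mu^2+\alpha$, $\gamma=\epsilon m^2$ and $\alpha=-\bar e\gamma$, the masses are
\beq
m_J^2(u)=m^2(1+\epsilon e_J)+\alpha_J(u-1),\qquad \alpha_J=\epsilon m^2(e_J-\bar e).
\eeq

The generator $T^A$ connects only adjacent $J$. Let $\omega_J$ be the sum of $|T^A_{ij}|^2$ over the transitions $J\leftrightarrow J-1$ in both directions. The axial Casimir equals $24-J(J+1)$, so
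\beq
\tfrac12(\omega_J+\omega_{J+1})=\tfrac13(2J+1)\,[24-J(J+1)],\qquad \omega_{1,\dots,4}=(16,28,32,24),
\eeq
with $\omega_0=0$. The sum of $Q^2$ over the positive charges of a multiplet is $w_J=(0,1,5,14,30)$. Therefore
\bea
z_h&=&\frac23\sum_J(2J+1)\frac{\alpha_J^2u^2}{m_J^2},\qquad z_G=\sum_J\omega_J\,\Theta(m_J^2,m_{J-1}^2),\qquad c=\sum_J(2J+1)\frac{\alpha_J^3}{m_J^2},\nonumber\\
s&=&\sum_J\left[\frac{\omega_J}2L(m_J^2,m_{J-1}^2)-\frac{w_J}6\ln m_J^2\right]=-\frac{100}3\epsilon-\frac53\epsilon^2-\frac{1930}9\epsilon^3+O(\epsilon^4).
\eea

We can now solve the cancellation conditions in sequence.

{\it Oblique parameter.} The contribution of sector III to $s$ depends only on $\epsilon$. It equals $-0.488$ at $\epsilon=0.0146$ and $-0.491$ at $\epsilon=0.0147$. The total $\mathcal S$ therefore vanishes at a point in between, $\epsilon=0.014685$.

{\it Photon couplings.} The $h\gamma\gamma$ amplitude is proportional to $\sum_Jw_J\alpha_J/m_J^2$. The $hZ\gamma$ amplitude is proportional to the same sum, because the Higgs and photon vertices preserve $J$ and only the vector part of the $Z$ coupling can close the loop. The sum is linear in $\bar e$ and vanishes at $\bar e=1.8965$. This fixes the last row of Table~\ref{tab}.

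{\it Couplings to $W$, $Z$ and fermions.} By Eq.~(\ref{kappa}), $\kappa_V=\kappa_f=1$ when the totals of $f$ and $d$ vanish:
\bea
8(0.08890)\,t_1-2(0.29993)\,t_2-0.03013\,m^2&=&0,\nonumber\\
8(0.13774)\,t_1-2(0.55312)\,t_2+0.05979\,m^2&=&0 .
\eea
This linear system has rank two and a positive solution, $t_2=1.0943\,t_1$ and $m^2=1.818\,t_1$. The decimals are rounded values of an exact solution.

The SM loops in $hgg$, $h\gamma\gamma$ and $hZ\gamma$ are unchanged, since $\kappa_V=\kappa_f=1$. Properties 1 and 2 thus hold for every $t_1$. We choose
\beq
t_1=1.2,\qquad t_2=1.3132,\qquad m^2=2.181 .
\eeq
The masses are 241, 269 and 1205\,GeV in sector I, and 252, 1128 and 1261\,GeV in sector II. Those of sector III lie between 347 and 374\,GeV.

\subsection{Vacuum stability and unitarity}

The potentials $V_{\rm I}$ and $V_{\rm II}$ are sums of squares. In sector III the lowest eigenvalue is $m_0^2(u)=1.989-0.253\,(u-1)$. The full tree-level potential therefore obeys
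\beq
V\geq\frac\lambda4(u-1)^2-\frac{0.253}2(u-1)X^2+\frac\eta4X^4+\frac{1.989}2X^2+V_{\rm I}+V_{\rm II}.
\eeq
The first three terms form a positive quadratic form when $\eta>0.253^2/\lambda=0.496$. We take $\eta=0.55$. Then $V\geq0$, with equality only in the electroweak vacuum, which proves property 3.

The largest quartic couplings are $\beta_1=4.56$ and $\beta_2=4.99$. The largest eigenvalues of the high energy scalar scattering matrix are $5\beta_1=22.8$, in the $\hv\cdot\Dv$ channel, and approximately $(8\beta_1^2+8\beta_2^2)^{1/2}\simeq19$, in the overall singlet channel. Both are below the tree-level unitarity limit $8\pi$.

\subsection{The transition}

Let $\cV=32\pi^2V$. We study $0\leq u\leq4$, where all new squared masses are positive. For $m_h=125$\,GeV and $m_t=173$\,GeV,
\beq
16\pi^2\lambda=20.386,\qquad 12\alpha_t^2=2.935,\qquad 8\pi^2\alpha_t=39.05 .
\eeq
The gauge bosons have $\sum n\alpha^2=0.125$.

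Sectors I and II give $c(1)=37.39$ and $c(0)=44.79$. Sector III adds between $-0.04$ and $0.01$ on $[0,1]$. By the monotonicity and convexity of Eq.~(\ref{cblock}),
\beq\label{cb}
37.3\leq c(u)\leq37.4+7.41\,(1-u)\qquad(0\leq u\leq1).
\eeq
On $[1,4]$ the zero-temperature contribution of sectors I and II to $\cV''$ is nonnegative. That of sector III is $\sum(2J+1)\alpha_J^2\ln[m_J^2(u)/m_J^2(1)]>-0.2$.

We allow any thermal masses $0\leq\Pi\leq3T^2$ for the new scalars. This range contains both the leading high temperature values and the unresummed case.

For $T\leq0.6$ we have $\Pi\leq t$. Put $\Delta_0=\sigma+\Pi_\sigma-b-\Pi_b$, which lies in $[14t,16t]$. Then
\[
\Delta^2=(\Delta_0-\beta u)^2+4\beta\sigma u\geq\Delta_0^2 .
\]
Evaluating the mass matrix on the null vector of the perfect square gives $a_1\leq2t$. Hence $\beta/\Delta\leq19/70$ and $a_2/\Delta\leq8/7$.

Sector III has ${\rm Tr}B_-=2.126$, with $m^2_{\rm min}\geq1.989$ for $u\leq1$ and $m^2_{\rm min}\geq1.230$ for $u\leq4$. Summing Eq.~(\ref{Tblock}) over the ten copies and adding Eq.~(\ref{Tlin}), the thermal terms of the new scalars obey, for $T\leq0.6$,
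\beq\label{Tb}
\cV_T''\leq2.30,\qquad \cV_T'\geq-5.162\quad(u\leq1),\qquad \cV_T'\geq-6.07\quad(u\leq4).
\eeq

{\it At $T=0$ the only minimum is $u=1$.} Here
\[
\cV''=20.386-\int_u^1c(w)\,dw-2.81\ln u .
\]
For $y=1-u\in(0,1]$, drop the positive logarithmic term and use Eq.~(\ref{cb}). This gives
\beq\label{T0}
\cV'\leq-y\,(20.38-18.7\,y-1.24\,y^2)<0 .
\eeq
On $[1,4]$ we have $\cV''>16$. In particular, no metastable minimum survives to zero temperature along the Higgs direction.

{\it At $T=0.6$ the origin is the lowest point.} Equation (\ref{top1}) gives
\[
\cV_t'\geq11.122-2.400\,u-0.430\,u^2,
\]
and the gauge bosons contribute a nonnegative amount to $\cV'$. For $u\leq1$, the tree term adds $-20.386\,y$, and the new scalars add at least $18.65\,y^2-5.162$. Thus $\cV'\geq4.22-19.32\,u+18.21\,u^2$, and
\beq
\cV(u)-\cV(0)\geq u\,(4.22-9.66\,u+6.07\,u^2)>0\qquad(0<u\leq1),
\eeq
since the quadratic has negative discriminant. For $1\leq u\leq4$ the same ingredients give
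\[
\cV'\geq20.18\,(u-1)+5.05-2.40\,u-0.43\,u^2>0 .
\]

{\it For $T\leq0.6$ the lowest point never lies in $0<u\leq0.42$.} First take $T\geq0.1$, so that $\ell_T\geq-2.767$. On $(0,1]$ the gauge bosons contribute negatively to $\cV''$. Equations (\ref{top2}), (\ref{cb}) and (\ref{Tb}) then give
\beq
\cV''\leq22.69-37.3\,(1-u)-2.935\,\max(\ln u,-2.767).
\eeq
Using each argument of the maximum in turn,
\beq
\frac2{U^2}\int_0^Uu\,\cV''du\leq\min\left\{-6.48+24.87\,U,\;\;-13.14+24.87\,U-2.935\ln U\right\}.
\eeq
The first expression is negative for $U\leq0.25$. The second is convex, and equals $-2.85$ at $U=0.25$ and $-0.15$ at $U=0.42$. By Eq.~(\ref{crit}), any stationary point in $(0,0.42]$ lies above the origin.

Now take $T\leq0.1$. Integrating Eq.~(\ref{T0}) shows that $\cV(u)-\cV(1)>2.1$ at zero temperature for all $u\leq0.42$. There are at most 97 thermal degrees of freedom, and each contributes between $-\pi^2T^4/90$ and $0$ to $V$. Together they change the difference by less than $0.34$, so $u=1$ remains lower.

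As the plasma cools from $T=0.6$, the lowest point starts at the origin, ends at $u=1$, and never enters $(0,0.42]$. It must therefore jump. By continuity of $V$, the origin and a point with $u_c\geq0.42$ are degenerate at some $T_c<0.6$, and
\beq
\frac{v_c}{T_c}>\frac{\sqrt{0.42}}{0.6}>1.08 .
\eeq
This proves property 4. The color octets supply 77\% of $c(1)$.

\subsection{What remains visible}

The main signal is the Higgs self-coupling, as in other loop-driven transitions~\cite{KOS}. Equation (\ref{c}) gives $\kappa_\lambda=2.2$, within the present range $-0.71<\kappa_\lambda<6.1$~\cite{HH}. For comparison, singlets with $m^2=m_0^2+\alpha u$ and $|\alpha|\leq5$ have $c(1)\leq7.5\,z_h$. If they produced the same $\kappa_\lambda$, they would lower $\kappa_Z$ by at least $0.78\%$.

The model is not invisible at a Higgs factory. The self-coupling changes $\sigma(e^+e^-\to Zh)$ at 240\,GeV by about $1.4\%\times\delta\kappa_\lambda$~\cite{McC}, which is a two-loop effect of the new scalars. Terms of higher order in the external momenta also remain, including the oblique parameters $W$ and $Y$.

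For $hgg$ this remainder is simple. With the form factor $A_s(\tau)=3(\arcsin^2\!\sqrt\tau-\tau)/\tau^2$, the on-shell amplitude is shifted by
\beq
\delta\kappa_g\simeq\frac34\,r\left[A_s\!\left(\frac{m_h^2}{4a_2}\right)-A_s\!\left(\frac{m_h^2}{4a_1}\right)\right]\simeq-0.005 ,
\eeq
whereas each octet alone would give about $\pm0.15$.

The scalar couplings are large, so two-loop corrections may be sizable, and we have not computed them. No symmetry protects the perfect-square form or the relations among the sectors.

We have also not analyzed direct searches. They depend on the small parity-breaking couplings through which the new states decay, and they are severe for color octets near 250\,GeV. The color index can be replaced by a global $O(8)$ index without changing any of the proofs above.

\section{Conclusions}

Ref.~\cite{HSZ} showed that two scalars can cancel in gluon fusion and add in the phase transition. We have extended this cancellation to all powers of the Higgs field, and to the $W$, $Z$, fermion and photon couplings and the Peskin--Takeuchi parameters. The perfect-square potential supplies the opposite Higgs couplings without a color breaking vacuum. The Goldstone wavefunction renormalization offsets that of the Higgs boson, which is always positive.

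At one loop and leading order in momenta, SM values of all these quantities therefore do not exclude a strong loop-driven transition, even one driven by colored scalars. Testing the model presented here requires the Higgs self-coupling, the momentum dependence of the amplitudes, or direct production of the new states.

\end{document}
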